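\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof that strongly Golod ideals are Golod}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog and Huneke proved that a proper graded ideal $I$ in a positively graded polynomial ring over a field of characteristic $0$ defines a Golod ring, provided it contains the product of any two partial derivatives of its elements. We give a short, self-contained proof. The Jacobian formula for Koszul cycles, on which their argument rests, is replaced by a single application of Cartan's formula.
\end{abstract}

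\maketitle

\section*{Introduction}

Let $R$ be a finitely generated positively graded algebra over a field $K=R_0$, and let $C$ be the Koszul complex on a minimal system of $n$ homogeneous generators of its graded maximal ideal. By a theorem of Serre, the Poincar\'e series $P_R(t)=\sum_{i\geq 0}\dim_K\Tor^R_i(K,K)t^i$ is at most
\begin{equation}\label{serre}
\frac{(1+t)^n}{1-\sum_{i\geq 1}\dim_K H_i(C)\,t^{i+1}}
\end{equation}
in each coefficient. One says that $R$ is \emph{Golod} when the two series are equal. Golod \cite{Go} characterized this property by the vanishing of Massey operations; see \cite[Section 5.2]{Av} for an account.

Now let $R=S/I$, where $S$ is a polynomial ring in characteristic $0$, and write $\partial(I)$ for the ideal generated by the partial derivatives of the elements of $I$. Herzog and Huneke \cite[Theorem 1.1]{HH} call $I$ \emph{strongly Golod} if $\partial(I)^2\subset I$, and prove that $R$ is then Golod. The substance of their proof is that the Koszul homology in positive degrees is represented by cycles with coefficients in $\partial(I)$. They obtain this from a theorem of Herzog \cite[Corollary 2]{H}, which expresses a basis of the Koszul homology through Jacobians of entries of all the matrices in the minimal free $S$-resolution of $R$.

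The later treatments known to us also depend on a formula of this kind. Ahangari Maleki \cite[Proposition 3.5]{AM} restates the step above as the vanishing of a map of $\Tor$ modules, and deduces it from \cite{H}. Herzog and Ahangari Maleki \cite{HM} prove a formula with difference quotients in place of derivatives, which leads to a related criterion in any characteristic. Diethorn \cite{Di} derives formulas like Herzog's from the perturbation lemma, and Corso, Goto, Huneke, Polini and Ulrich \cite{CGHPU} construct Koszul cycles by means of a contracting homotopy in a double complex. For recent work on strongly Golod ideals and their variants see \cite{BCD}.

The purpose of this note is to show that no description of a basis is needed. Let $\delta$ be the Koszul differential and $d$ the exterior derivative, suitably weighted. If a form $z$ of degree $q$ over $S$ represents a Koszul cycle of $R$, then
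\[
\tfrac1q\,d(\delta z)
\]
represents the same homology class. Its coefficients lie in $\partial(I)$, because those of $\delta z$ lie in $I$. Thus the resolution of $R$ over $S$, the double complex and the Jacobians all drop out. The identity behind this is Cartan's classical formula, and differentiation already serves as a homotopy on the Koszul complex in \cite{H,CGHPU,Di}. What we add is the observation that it suffices to apply it once, to an arbitrary cycle. The plan of finding representatives with zero products is that of \cite{HH}.

Section~\ref{proof} contains the proof. We include a direct verification of the easy case of Golod's theorem that is used, so that no cited result enters and Massey operations are not needed. In Section~\ref{more} we recall how the theorem applies to ordinary and symbolic powers, and note that the proof works under weaker hypotheses.

\section{The differential criterion via Cartan's formula}\label{proof}

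Let $K$ be a field and $S=K[x_1,\ldots,x_n]$, graded by $\deg x_i=a_i>0$. Set $\mm=(x_1,\ldots,x_n)$, let $I\subset\mm$ be a graded ideal, and put $R=S/I$. We write $\Omega$ for the Koszul complex of $S$. It is the exterior algebra over $S$ on $e_1,\ldots,e_n$, with the $S$-linear differential $\delta$ determined by $\delta e_i=x_i$ and the Leibniz rule. We set $\deg e_i=a_i$, so that $\delta$ preserves degrees, and we denote the homological degree of an element $w$ by $|w|$. The Koszul complex of $R$ on $x_1,\ldots,x_n$ is $C=\Omega/I\Omega$.

\begin{Theorem}[Herzog--Huneke]\label{main}
If $K$ has characteristic $0$ and $\partial(I)^2\subset I$, then $R$ is Golod.
\end{Theorem}

As in \cite{HH}, the last step of the proof is the following special case of Golod's theorem. It holds over any field and is proved at the end of this section.

\begin{Lemma}[Golod]\label{golod}
Let $I\subset\mm^2$. Suppose that bases of the $K$-vector spaces $H_i(C)$, $i\geq1$, are represented by cycles $z_1,\ldots,z_s\in\mm C$ with $z_jz_k=0$ for all $j$ and $k$. Then $R$ is Golod.
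\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Define a $K$-linear map $d\colon\Omega\to\Omega$ by
\[
dw=\sum_{i=1}^n a_i\,e_i\wedge\frac{\partial w}{\partial x_i},
\]
where the partial derivatives act on the coefficients of $w$. Both $d$ and $\delta$ are odd derivations of $\Omega$, so $d\delta+\delta d$ is a derivation. It sends $x_i$ to $a_ix_i$ and $e_i$ to $a_ie_i$. This gives Cartan's formula
\begin{equation}\label{cartan}
d\delta w+\delta dw=(\deg w)\,w\qquad\text{for all homogeneous } w\in\Omega.
\end{equation}

For $i\geq1$ the space $H_i(C)$ has a basis of homogeneous classes. Represent such a class by a homogeneous element $z\in\Omega_i$ with $\delta z\in I\Omega$. Its degree $q$ is positive, and by \eqref{cartan}
\begin{equation}\label{key}
z-\delta\bigl(\tfrac1q\,dz\bigr)=\tfrac1q\,d(\delta z).
\end{equation}
The left side represents the same class as $z$. The right side lies in $\partial(I)\Omega$, since the coefficients of $\delta z$ belong to $I$. Hence each $H_i(C)$ with $i\geq 1$ has a basis represented by cycles in $\partial(I)C$. The product of any two such cycles is zero, as $\partial(I)^2\subset I$.

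Finally, $\partial(I)^2\subset I\subset\mm$ forces $\partial(I)\subset\mm$. So these cycles lie in $\mm C$. Moreover no element of $I$ has a linear term, that is, $I\subset\mm^2$. Now Lemma~\ref{golod} applies.
\end{proof}

It remains to prove the lemma. The complex used is Golod's resolution \cite{Go} (see also \cite[Theorem 5.2.2]{Av}), whose differential has only two terms in our situation.

\begin{proof}[Proof of Lemma~\ref{golod}]
Let $V$ be the $K$-span of $z_1,\ldots,z_s$, and let $Z$ and $B$ be the cycles and boundaries of $C$. Since $H_0(C)=K$, we have $Z=K\oplus V\oplus B$. Consider the free $R$-module
\[
F=\bigoplus_{r\geq0}C\otimes_K V^{\otimes r}.
\]
We write $c[v_1|\cdots|v_r]$ for $c\otimes v_1\otimes\cdots\otimes v_r$, and give this element length $r$ and homological degree $|c|+\sum_j(|v_j|+1)$. Then $\sum_i(\rank F_i)t^i$ is the series \eqref{serre}. Since $I\subset \mm^2$, the variables minimally generate $\mm R$. So it is enough to make $F$ into a minimal free resolution of $K$ over $R$.

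Define an $R$-linear map $D$ of homological degree $-1$ by
\[
D\bigl(c[v_1|\cdots|v_r]\bigr)=(\delta c)[v_1|\cdots|v_r]+(-1)^{|c|}(cv_1)[v_2|\cdots|v_r],
\]
omitting the last term if $r=0$. From $\delta(cv_1)=(\delta c)v_1$ and $v_1v_2=0$ we get $D^2=0$, and from $V\subset\mm C$ we get $D(F)\subset\mm F$. Clearly $H_0(F)=K$. To finish, we show that every cycle $u$ of $F$ lies in $K+D(F)$, where $K\subset R=F_0$.

Write $u=u_0+\cdots+u_r$ with $u_j$ of length $j$, and use induction on $r$. The length $r$ part of $Du=0$ says that $u_r\in Z\otimes V^{\otimes r}$. For $v\in V$ and $c\in C$ we have
\begin{align*}
v[v_1|\cdots|v_r]&=D\bigl(1[v|v_1|\cdots|v_r]\bigr),\\
(\delta c)[v_1|\cdots|v_r]&=D\bigl(c[v_1|\cdots|v_r]\bigr)+\text{terms of smaller length}.
\end{align*}
After subtracting a boundary we may therefore assume that $u_r\in K\otimes V^{\otimes r}$. This settles the case $r=0$. If $r>0$, the length $r-1$ part of $Du=0$ reads
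\[
(\delta\otimes1)u_{r-1}+Du_r=0.
\]
The first summand lies in $B\otimes V^{\otimes(r-1)}$ and the second in $V\otimes V^{\otimes(r-1)}$. As $B\cap V=0$, both vanish. But $D$ maps $K\otimes V^{\otimes r}$ isomorphically onto $V\otimes V^{\otimes(r-1)}$. Hence $u_r=0$, and the induction hypothesis applies.
\end{proof}

\section{Powers and further Golod ideals}\label{more}

The notation is that of Section~\ref{proof}. We begin with the principal application of Theorem~\ref{main}, which is also due to Herzog and Huneke \cite{HH}.

\begin{Corollary}\label{powers}
Let $K$ have characteristic $0$, let $L\subset S$ be a graded ideal, and let $k\geq2$. If the ideal $J=\bigcup_{t\geq 1}(I^k:L^t)$ is proper, then $S/J$ is Golod.
\end{Corollary}

\begin{proof}
Choose $t$ with $L^tJ\subset I^k$. For $f\in J$ and $g,h\in L^t$ we have
\[
gh\,\frac{\partial f}{\partial x_i}=g\,\frac{\partial(hf)}{\partial x_i}-gf\,\frac{\partial h}{\partial x_i}\in I^{k-1},
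\]
because $\partial(I^k)\subset I^{k-1}$. Therefore $L^{4t}\partial(J)^2\subset I^{2k-2}\subset I^k$. This gives $\partial(J)^2\subset J$, and Theorem~\ref{main} applies.
\end{proof}

The choice $L=S$ yields the ordinary power $I^k$, and $L=\mm$ yields its saturation. The intersection of the embedded primes of $I^k$ yields the symbolic power $I^{(k)}$.

A second look at \eqref{key} shows that both hypotheses of Theorem~\ref{main} can be relaxed. In characteristic $0$ the following statement could also be extracted from Herzog's formula, and it is remarked in \cite{HH} that Theorem~\ref{main} persists in sufficiently large characteristic.

\begin{Theorem}\label{minors}
Let $I=(f_1,\ldots,f_m)\subset\mm^2$ be a graded ideal, and assume:
\begin{enumerate}
\item[(a)] $I$ contains the $2\times2$ minors of the matrix $(\partial f_j/\partial x_i)$;
\item[(b)] $q\neq0$ in $K$ whenever $\Tor_i^S(R,K)_q\neq0$ for some $i\geq1$.
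\end{enumerate}
Then $R$ is Golod.
\end{Theorem}

\begin{proof}
Formula \eqref{cartan} holds over any field. Since $H_i(C)\cong\Tor_i^S(R,K)$, condition (b) allows the division by $q$ in \eqref{key}. Writing $\delta z=\sum_jf_jw_j$, we find
\[
d(\delta z)\equiv\sum_j df_j\wedge w_j\pmod{I\Omega}.
\]
So the cycles produced by \eqref{key} lie in the ideal of $C$ generated by the images of $df_1,\ldots,df_m$. This ideal is contained in $\mm C$, since $I\subset\mm^2$. Its square is zero by (a), since the coefficients of $df_j\wedge df_k$ are multiples of $2\times2$ minors. The assertion follows from Lemma~\ref{golod}.
\end{proof}

\begin{Example}
Let $K$ have characteristic $0$, let $f\in\mm^2$ be homogeneous, and let $J$ be a proper graded ideal containing the partial derivatives of $f$. For $k\geq 2$ the ideal $I=(f)+J^k$ satisfies (a), because each minor lies in $J\cdot J^{k-1}$ or in $J^{2k-2}$. Hence $S/I$ is Golod. Such an ideal need not be strongly Golod: for $f=x_1x_2$, $J=\mm$ and $k\geq3$, the element $x_1^2$ belongs to $\partial(I)^2$ but not to $I$.
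\end{Example}

\end{document}
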